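\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cNP}{\mathcal{N}\!\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\spann}{span}

\title[Normalized solutions by truncation]{Normalized solutions of arbitrary mass on compact metric graphs: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R02, secondary 35J35, 35Q55, 47J10, 58E05}
\keywords{Normalized solutions, metric graphs, spectral gaps, truncation, Nehari-Pankov set}

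\begin{document}

\begin{abstract}
Galant and Weth proved that a class of superlinear Schr\"odinger equations on a compact metric graph has infinitely many solutions of any given mass, for all self-adjoint vertex conditions. We give a short proof of this theorem which applies to every continuous nonlinearity. We cut off the nonlinearity at a height that depends only on the mass and the shortest edge, and we solve the resulting problem by a finite-dimensional minimax argument. Variation of constants then shows that the cut-off is not reached at high frequency. The solutions change sign, whether or not the Laplacian has a positive eigenfunction.

The same argument applies to biharmonic equations on the $2$-torus. In an independent final section, we also shorten the proof of the abstract theorem of Galant and Weth on the masses of Nehari-Pankov ground states.
\end{abstract}

\maketitle

\section{Introduction}

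Throughout this paper, $H$ is a real Hilbert space of infinite dimension, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $A$ is a self-adjoint operator in $H$ which is bounded from below and has compact resolvent. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues, $(\zeta_k)_k$ for a corresponding orthonormal basis of eigenvectors, and $P_n$ for the orthogonal projection onto $E_n:=\spann\{\zeta_1,\dots,\zeta_n\}$. Given a functional $I$ and a \emph{mass} $\mu>0$, we look for pairs $(u,\lambda)$ with
\begin{equation}\label{eq:abstract}
Au=\lambda u+I'(u),\qquad \|u\|^2=\mu .
\end{equation}
If $I$ grows fast, the associated energy is unbounded from below on the constraint, and solutions of large mass are hard to find. Galant and Weth \cite{GW} obtained such solutions by studying ground states of the action while $\lambda$ runs through a spectral gap. Our purpose is to prove their main result by a more elementary argument.

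\medbreak
This result concerns a compact metric graph $\cG$, that is, a finite collection of edges $e\cong[0,\ell_e]$ glued at their endpoints. We put
$$
\ell:=\min_e\ell_e,\qquad L:=\sum_e\ell_e .
$$
As in \cite{GW}, a \emph{self-adjoint realization of the Laplacian} on $\cG$ is a self-adjoint operator $A$ in $H=L^2(\cG)$ whose domain consists of functions of class $H^2$ on each edge, and which acts on each edge as $u\mapsto-u''$. The vertex conditions are encoded in $D(A)$.

\begin{thm}\label{thm:graph}
Let $A$ be a self-adjoint realization of the Laplacian on a compact metric graph $\cG$, let $f:\R\to\R$ be continuous, and let $\mu>0$. Then there are pairwise distinct sign-changing functions $u_j\in D(A)$ and numbers $\Lambda_j\to+\infty$ such that
$$
-u_j''=\Lambda_ju_j+f(u_j)\quad\text{on every edge},\qquad \int_\cG u_j^2\intd x=\mu .
$$
Moreover, $\|u_j\|_{L^\infty(\cG)}\le2\sqrt{\mu/\ell}+1$ for all $j$.
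\end{thm}

\begin{rem}
Theorem~\ref{thm:graph} contains \cite[Theorem 1.1]{GW}. There it is assumed in addition that $f(s)/|s|$ is strictly increasing on $\R\setminus\{0\}$, with limits $0$ at $0$ and $\pm\infty$ at $\pm\infty$, and that $F(s)=\int_0^sf$ satisfies $F(s/\kappa_0)\le F(-s)\le F(\kappa_0s)$ for some $\kappa_0>1$ and all large $s$. The change of sign is obtained there when $A$ has an almost everywhere positive eigenfunction. We need none of these three hypotheses.
\end{rem}

For $f(s)=|s|^{p-2}s$ and Kirchhoff conditions, infinitely many solutions of any mass were found by Dovetta \cite{Dov} when $2<p<6$. For $p>6$ and small masses, existence of nonconstant solutions is due to Chang, Jeanjean and Soave \cite{CJS}, and multiplicity to Jeanjean and Song \cite{JS}. The restriction on the mass was removed in \cite{GW}. Since then, arbitrary masses have also been reached for pure powers on balls by Soave \cite{Soa}, and on general bounded domains by Wang and Chang \cite{WC}. The abstract theorem of \cite{WC} combines Galerkin approximation, penalization and Morse index estimates. It needs no spectral gaps, but it requires an even functional of class $C^2$ away from the origin, so it does not cover \cite[Theorem 1.1]{GW}. The only proof of that theorem known to us is the original one.

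\medbreak
Our second result contains \cite[Theorem 1.4]{GW}, where $f(x,s)=r(x)|s|^{p-2}s$ with a bounded, uniformly positive weight $r$.

\begin{thm}\label{thm:torus}
Let $\Omega=(\R/2\pi\Z)^2$, and let $f:\Omega\times\R\to\R$ be a Carath\'eodory function with $|f(x,s)|\le a(1+|s|^{p-1})$ for some $a>0$ and $p>2$. Then, for every $\mu>0$, the problem
$$
\Delta^2u=\lambda u+f(x,u)\quad\text{in }\Omega,\qquad\int_\Omega u^2\intd x=\mu
$$
has sign-changing solutions $u\in H^4(\Omega)$ for a sequence of values $\lambda\to+\infty$.
\end{thm}

We now describe the method. Both theorems are reduced to the case of a \emph{bounded} nonlinearity, for which \eqref{eq:abstract} can be solved near the upper end of every wide spectral gap. For $I\in C^1(H,\R)$, we identify $I'(u)$ with the gradient in $H$.

\begin{thm}\label{thm:bounded}
Let $I\in C^1(H,\R)$ satisfy $\|I'(u)\|\le K$ for all $u\in H$. Let $\mu>0$, and let $n\ge1$ be such that $\lambda_{n+1}-\lambda_n>4K/\sqrt\mu$. Then \eqref{eq:abstract} has a solution $(u,\lambda)\in D(A)\times\R$ with $|\lambda-\lambda_{n+1}|\le5K/\sqrt\mu$.
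\end{thm}

The mechanism behind Theorem~\ref{thm:bounded} is classical. It is Rabinowitz's saddle point argument \cite{Rab} on a sphere, in the spirit of Krasnosel'skii's work on potential operators \cite{Kra}. Chiappinelli \cite{Chi1,Chi2} used constrained saddle points to find eigenfunctions of prescribed $L^2$-norm for semilinear perturbations of elliptic operators. We include a complete proof, whose only topological ingredient is that a finite-dimensional ball does not retract onto its boundary.

The point of this paper is that the bounded case suffices. If $-u''=\lambda u+h$ on an edge and $h$ is bounded, then $u$ is within $O(\lambda^{-1/2})$ of a sinusoid, whose amplitude is controlled by the mass. So the height of the cut-off can be fixed \emph{before} the frequency, and the behaviour of $f$ above this height plays no role.

The idea of combining wide spectral gaps with an edgewise comparison of $L^\infty$- and $L^2$-norms comes from \cite{GW}, as does the use of the sums of two squares bound on the torus. For related perturbative results on a single interval, see \cite{Lan,MT}. In \cite{GW}, the comparison of norms is proved for solutions of large amplitude, by a phase plane analysis of the nonlinear equation. It is then combined with an existence theory on the Nehari-Pankov set, with the continuity and one-sided derivatives of the ground state level, and with eigenvalue estimates for $A-f(u)/u$. None of these steps occurs in our proof of Theorem~\ref{thm:graph}.

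\medbreak
Truncation does not tell us whether the solutions are ground states of the action. Since the abstract results of \cite{GW} on ground states are of interest in themselves, we give a short proof of them as well. Suppose that $A\ge0$, let $E:=D(A^{1/2})$ with $\|u\|_E^2:=\|u\|^2+\|A^{1/2}u\|^2$, and let $I\in C^1(E,\R)$ satisfy the hypotheses of \cite{GW}:
\begin{itemize}
\item[(I1)] $I(u_k)\to I(u)$ whenever $u_k\weak u$ in $E$.
\item[(I2)] $I(0)=0<I(u)$ for $u\ne0$.
\item[(I3)] For $u\neq0$, the quotient $I(tu)/t^2$ is nondecreasing in $t>0$. It tends to $0$ as $t\to0^+$ and to $+\infty$ as $t\to+\infty$.
\item[(I4)] For $u\ne0$, $v\in E$ and $s\ge-1$,
$$
I(u)-I((1+s)u+v)+I'(u)[s(s/2+1)u+(1+s)v]\le0,
$$
and the inequality is strict when $v=0$ and $s\neq0$.
\end{itemize}
Put $q_\lambda(u):=\|A^{1/2}u\|^2-\lambda\|u\|^2$ and $\cJ_\lambda:=\frac12q_\lambda-I$. For $\lambda\in(\lambda_n,\lambda_{n+1})$, the Nehari-Pankov set, the ground state level and the set of ground states are
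\begin{gather*}
\cNP_\lambda:=\{u\in E\setminus E_n\mid \cJ_\lambda'(u)=0\text{ on }E_n\oplus\R u\},\\
c_\lambda:=\inf_{\cNP_\lambda}\cJ_\lambda,\qquad Q_\lambda:=\{u\in\cNP_\lambda\mid\cJ_\lambda(u)=c_\lambda\}.
\end{gather*}

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{GW}}]\label{thm:NP}
Assume \textup{(I1)--(I4)} and $\lambda_n<\lambda_{n+1}$.
\begin{itemize}
\item[(i)] For $\lambda\in(\lambda_n,\lambda_{n+1})$, the set $Q_\lambda$ is nonempty and consists of critical points of $\cJ_\lambda$. Every nonzero critical point lies in $\cNP_\lambda$, and
$$
c_\lambda=\inf_{u\in E\setminus E_n}\ \sup_{v\in E_n,\,t>0}\cJ_\lambda(v+tu)>0 .
$$
\item[(ii)] The set $M_n:=\{\frac12\|u\|^2\mid u\in Q_\lambda,\ \lambda_n<\lambda<\lambda_{n+1}\}$ satisfies $(0,g_n)\subseteq M_n\subseteq(0,g_n]$ for some $g_n\in(0,\infty)$.
\end{itemize}
\end{thm}

Here our proof rearranges known ideas. We use the reduction of Szulkin and Weth \cite{SW}, and we add a linear function of $\lambda$ to the level, as in the Darboux type argument of \cite{DDGS,GW}; see also \cite{JO}. The saving comes from minimizing over the direction and the frequency simultaneously. Neither the continuity of $c_\lambda$ nor its Dini derivatives are then needed, and a single first order inequality gives both the equation and the value of the mass.

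\medbreak
Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}, and Section~\ref{sec:graph} deduces Theorem~\ref{thm:graph}. These two sections contain the entire proof of the main result. Theorem~\ref{thm:torus} is proved in Section~\ref{sec:torus}. Section~\ref{sec:NP}, which is independent of the others, proves Theorem~\ref{thm:NP}.

\section{Existence of normalized solutions for bounded nonlinearities}
\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Put $\rho:=\sqrt\mu$. We may assume that $I(0)=0$, so that $|I(u)|\le K\rho$ for $\|u\|=\rho$. Fix $N>n$, let $J(u):=\frac12\langle Au,u\rangle-I(u)$ for $u\in E_N$, and set
$$
S:=\{u\in E_N\mid\|u\|=\rho\},\qquad B:=\{v\in E_n\mid\|v\|\le\rho\}.
$$
Let $\Gamma$ be the set of continuous maps $\gamma:B\to S$ which equal the identity on $\partial B=S\cap E_n$, and define
$$
b:=\max_{\partial B}J,\qquad c:=\inf_{\gamma\in\Gamma}\max_BJ\circ\gamma .
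$$

\medbreak
\noindent\textit{Step 1: Location of $c$.}
The map $v\mapsto v+(\rho^2-\|v\|^2)^{1/2}\zeta_{n+1}$ belongs to $\Gamma$ and takes values in $E_{n+1}$, so $c\le\frac12\lambda_{n+1}\rho^2+K\rho$. On the other hand, for each $\gamma\in\Gamma$ there is $v\in B$ with $P_n\gamma(v)=0$, since otherwise $\rho P_n\gamma/\|P_n\gamma\|$ would retract $B$ onto $\partial B$. At this point, $J(\gamma(v))\ge\frac12\lambda_{n+1}\rho^2-K\rho$. Together with the gap condition, this gives
\begin{equation}\label{eq:level}
|c-\tfrac12\lambda_{n+1}\rho^2|\le K\rho\qquad\text{and}\qquad b\le\tfrac12\lambda_n\rho^2+K\rho<c .
\end{equation}

\medbreak
\noindent\textit{Step 2: $c$ is a critical value of $J|_S$.}
Let $X(u)$ be the component of the gradient of $J$ at $u\in S$ orthogonal to $u$, and suppose that $X\ne0$ on $\{J=c\}$. Since $S$ is compact and $b<c$, there is $\delta>0$ such that $(J-b)\|X\|^2\ge3\delta$ wherever $|J-c|\le\delta$. For $t>0$, the map
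$$
\eta_t:S\to S,\qquad\eta_t(u):=\rho\,\frac{u-t(J(u)-b)^+X(u)}{\|u-t(J(u)-b)^+X(u)\|}
$$
is continuous and fixes each point of $\partial B$. As $X(u)\perp u$, the denominator is at least $\rho$ and equals $\rho+O(t^2)$. Hence, uniformly on $S$,
$$
J\circ\eta_t=J-t(J-b)^+\|X\|^2+o(t)\qquad\text{as }t\to0^+ .
$$
Fix $t\in(0,\frac12)$ for which the remainder is at most $t\delta$, and take $\gamma\in\Gamma$ with $J\circ\gamma\le c+t\delta$. Let $u\in\gamma(B)$. If $J(u)\ge c-\delta$, then $J(\eta_t(u))\le c+t\delta-3t\delta+t\delta$. Otherwise, $J(\eta_t(u))\le c-\delta+t\delta$. In both cases $J(\eta_t(u))\le c-t\delta$, which is impossible because $\eta_t\circ\gamma\in\Gamma$.

\medbreak
\noindent\textit{Step 3: The limit $N\to\infty$.}
By Step 2, there are $u_N\in S$ and $\Lambda_N\in\R$ with $J(u_N)=c$ and
\begin{equation}\label{eq:galerkin}
Au_N=\Lambda_Nu_N+P_NI'(u_N).
\end{equation}
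Multiplying by $u_N$ gives $\Lambda_N\rho^2=2c+2I(u_N)-\langle I'(u_N),u_N\rangle$, so $|\Lambda_N-\lambda_{n+1}|\le5K/\rho$ by \eqref{eq:level}. Thus $Au_N$ is bounded in $H$ independently of $N$. Since $A$ has compact resolvent, we have $u_N\to u$ in $H$ and $\Lambda_N\to\lambda$ along a subsequence. Then $\|u\|=\rho$ and $|\lambda-\lambda_{n+1}|\le5K/\rho$, and the right-hand side of \eqref{eq:galerkin} tends to $\lambda u+I'(u)$. As $A$ is closed, $u$ lies in $D(A)$ and solves \eqref{eq:abstract}.
\end{proof}

\begin{rem}\label{rem:nemytskii}
Let $H=L^2(\Omega)$ with $|\Omega|<\infty$, let $g:\Omega\times\R\to\R$ be a Carath\'eodory function with $|g|\le\kappa$, and put $I(u):=\int_\Omega\int_0^{u(x)}g(x,s)\intd s\intd x$. By dominated convergence, $I$ has the G\^ateaux derivative $I'(u)=g(\cdot,u)$, and $I':H\to H$ is continuous. So Theorem~\ref{thm:bounded} applies with $K=\kappa|\Omega|^{1/2}$.
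\end{rem}

\section{The Schr\"odinger equation on a compact metric graph}
\label{sec:graph}

In this section, $H=L^2(\cG)$ and $A$ is a self-adjoint realization of the Laplacian. We need two facts, both of them linear.

\subsection{Wide spectral gaps}
The first is a well-known consequence of Weyl's law. A dimension count is enough to prove it.

\begin{lem}\label{lem:gaps}
The operator $A$ has compact resolvent and is bounded from below, and $\limsup_{n\to\infty}(\lambda_{n+1}-\lambda_n)=+\infty$.
\end{lem}

\begin{proof}
By the closed graph theorem, $D(A)$ with the graph norm embeds continuously in $\bigoplus_eH^2(0,\ell_e)$, hence compactly in $H$. So the resolvent is compact.

Let $d$ be the number of edges, let $k\ge1$, and let $V$ be the linear span of the eigenfunctions with eigenvalue less than $(\pi k/L)^2$. On each edge, mark $k+1$ equally spaced points, including both ends. If $u\in V$ vanishes at all marked points, then integration by parts and Wirtinger's inequality between consecutive points give
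$$
\langle Au,u\rangle=\int_\cG|u'|^2\intd x\ge(\pi k/L)^2\|u\|^2 ,
$$
which forces $u=0$. Hence $\dim V\le(k+1)d$. It follows that $A$ is bounded from below and that $\lambda_{(k+1)d+1}\ge(\pi k/L)^2$ for all $k$. A sequence with bounded increments cannot grow this fast.
\end{proof}

\subsection{An $L^\infty$ estimate at high frequency}

\begin{lem}\label{lem:sup}
Let $\lambda\ge4/\ell^2$, and let $u\in D(A)$ satisfy $-u''=\lambda u+h$ with $|h|\le\kappa$ on $\cG$. Then
$$
\|u\|_{L^\infty(\cG)}\le\frac{2\|u\|}{\sqrt\ell}+\frac{3L\kappa}{\sqrt\lambda}.
$$
\end{lem}

\begin{proof}
Put $\omega:=\sqrt\lambda$ and $\eps:=L\kappa/\omega$. On an edge $[0,\ell_e]$, variation of constants yields $a\ge0$ and $\theta\in\R$ with
$$
u(x)=a\cos(\omega x+\theta)-\frac1\omega\int_0^x\sin(\omega(x-y))h(y)\intd y .
$$
The last term is at most $\eps$ in absolute value. Moreover,
$$
\int_0^{\ell_e}\cos^2(\omega x+\theta)\intd x\ge\frac{\ell_e}2-\frac1{2\omega}\ge\frac{\ell_e}4 .
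$$
The triangle inequality in $L^2(0,\ell_e)$ now gives $\frac12a\sqrt{\ell_e}\le\|u\|+\eps\sqrt{\ell_e}$. Therefore $|u|\le a+\eps\le2\|u\|/\sqrt\ell+3\eps$ on this edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}
Set
$$
M:=2\sqrt{\mu/\ell}+1,\qquad\kappa:=\max_{[-M,M]}|f| .
$$
Let $g:\R\to\R$ be the continuous function which equals $f$ on $[-M,M]$ and is constant on each of the two remaining half-lines. Then $|g|\le\kappa$. By Lemma~\ref{lem:gaps}, infinitely many $n$ satisfy $\lambda_{n+1}-\lambda_n>4\kappa\sqrt{L/\mu}$. Theorem~\ref{thm:bounded} and Remark~\ref{rem:nemytskii} therefore provide $u_j\in D(A)$ and a strictly increasing sequence $\Lambda_j\to+\infty$ with
\begin{equation}\label{eq:truncated}
Au_j=\Lambda_ju_j+g(u_j),\qquad\|u_j\|^2=\mu .
\end{equation}
The $u_j$ are pairwise distinct, since $u_j$ determines $\Lambda_j$. For large $j$, Lemma~\ref{lem:sup} gives
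$$
\|u_j\|_{L^\infty(\cG)}\le M-1+3L\kappa/\sqrt{\Lambda_j}\le M ,
$$
and so $g(u_j)=f(u_j)$.

It remains to discuss the sign. For every $\varphi\in D(A)$, \eqref{eq:truncated} shows that
$$
\langle u_j,\varphi\rangle=\Lambda_j^{-1}\bigl(\langle u_j,A\varphi\rangle-\langle g(u_j),\varphi\rangle\bigr)\to0 .
$$
As $D(A)$ is dense, $u_j\weak0$ in $H$, and in particular $\int_\cG u_j\intd x\to0$. However, $\int_\cG|u_j|\intd x\ge\mu/M$ for large $j$. Hence $u_j$ changes sign for large $j$. Discarding finitely many terms of the sequence completes the proof.\qed

\section{The biharmonic equation on the flat torus}
\label{sec:torus}

Let $\Omega=(\R/2\pi\Z)^2$, and let $A=\Delta^2$ with domain $H^4(\Omega)$ in $H=L^2(\Omega)$. For an integer $j\ge0$, let $\Pi_j$ be the orthogonal projection onto $\ker(A-j^2)$. The space $H$ is the orthogonal sum of these kernels. The $j$-th one has dimension
$$
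r_2(j):=\#\{\xi\in\Z^2\mid|\xi|^2=j\}
$$
and an orthonormal basis of trigonometric functions bounded by $1$. Hence
\begin{equation}\label{eq:projection}
\|\Pi_ju\|_{L^\infty}\le r_2(j)^{1/2}\|\Pi_ju\| .
\end{equation}
We use the classical fact that $r_2(j)=O(j^\eps)$ as $j\to\infty$ for every $\eps>0$, see \cite[Theorem 338]{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $k$ be a large perfect square. Below, $C$ denotes constants independent of $k$. The number $k^2$ is an eigenvalue of $A$, and the gap below it has length at least $2k-1$. Put $g:=\max\{-\sqrt k,\min\{f,\sqrt k\}\}$. By Remark~\ref{rem:nemytskii}, Theorem~\ref{thm:bounded} applies with $K=2\pi\sqrt k$ once $k$ is large. Writing $h:=g(\cdot,u)$, we obtain a solution of
$$
\Delta^2u=\lambda u+h,\qquad\|u\|^2=\mu,\qquad|\lambda-k^2|\le C\sqrt k .
$$
For $j\neq k$ we have $|j^2-k^2|\ge j+k$, and thus $|j^2-\lambda|\ge(j+k)/2$ if $k$ is large. Also, $(j^2-\lambda)\Pi_ju=\Pi_jh$ and $r_2(j)\le C(j+k)^{1/p}$. By \eqref{eq:projection} and the Cauchy-Schwarz inequality,
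$$
\|u\|_{L^\infty}\le\sqrt{r_2(k)\mu}+2\Bigl(\sum_{j\ge0}\frac{r_2(j)}{(j+k)^2}\Bigr)^{1/2}\|h\|\le Ck^{\frac1{2p}},
$$
since the sum is at most $Ck^{1/p-1}$ and $\|h\|\le2\pi\sqrt k$. Therefore $|f(\cdot,u)|\le Ck^{\frac{p-1}{2p}}<\sqrt k$ for large $k$, which means that $h=f(\cdot,u)$.

Finally, integrating the equation gives $|\int_\Omega u\intd x|\le Ck^{-3/2}$, whereas $\int_\Omega|u|\intd x\ge\mu/\|u\|_{L^\infty}\ge C^{-1}k^{-\frac1{2p}}$. So $u$ changes sign for large $k$.
\end{proof}

\section{The masses of Nehari-Pankov ground states}
\label{sec:NP}

We now work under the assumptions of Theorem~\ref{thm:NP}. Let
$$
T:=[\lambda_n,\lambda_{n+1}],\qquad W:=\{w\in E\mid P_nw=0\},\qquad\Sigma:=\{w\in W\mid\|w\|=1\}.
$$
Since $E$ embeds compactly in $H$, the set $\Sigma$ is weakly sequentially closed in $E$. For $w\in W\setminus\{0\}$ and $\lambda\in T$, define
\begin{equation}\label{eq:Phi}
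\Phi(w,\lambda):=\sup\{\cJ_\lambda(v+tw)\mid v\in E_n,\ t\ge0\}\ge0 .
\end{equation}

\subsection{The reduced functional}

\begin{lem}\label{lem:compact}
\textup{(a)} Let $w_k\weak w\ne0$ in $W$, and let $v_k\in E_n$ and $t_k\ge0$ satisfy $\cJ_{\lambda_n}(v_k+t_kw_k)\ge0$. Then $(v_k,t_k)$ is bounded. In particular, the supremum in \eqref{eq:Phi} is attained.

\textup{(b)} On $\Sigma\times T$, the function $\Phi$ is weakly sequentially lower semicontinuous, and its sublevel sets are weakly sequentially compact.
\end{lem}

\begin{proof}
(a) Otherwise, along a subsequence, $s_k:=\|v_k\|+t_k\to\infty$ and $z_k:=(v_k+t_kw_k)/s_k\weak z=v+tw$ with $v\in E_n$ and $\|v\|+t=1$. Thus $z\ne0$. By (I3) and (I1), for every $s>0$,
$$
\infty>\sup_k\tfrac12q_{\lambda_n}(z_k)\ge\liminf_{k\to\infty}\frac{I(s_kz_k)}{s_k^2}\ge\lim_{k\to\infty}\frac{I(sz_k)}{s^2}=\frac{I(sz)}{s^2}.
$$
Letting $s\to\infty$ contradicts (I3). Since $\cJ_\lambda\le\cJ_{\lambda_n}$, the choice $w_k=w$ shows that \eqref{eq:Phi} may be restricted to a compact set of pairs $(v,t)$.

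(b) Each function $(w,\lambda)\mapsto\cJ_\lambda(v+tw)$ is weakly sequentially lower semicontinuous, by (I1) and the compact embedding. Hence so is their supremum, and it remains to show that sublevel sets are bounded. Let $(w_k,\Lambda_k)\in\Sigma\times T$ with $\|w_k\|_E\to\infty$. Then $z_k:=w_k/\|w_k\|_E$ tends to $0$ in $H$ and weakly in $E$. So $\Phi(w_k,\Lambda_k)\ge\cJ_{\Lambda_k}(sz_k)\to s^2/2$ for every $s>0$, that is, $\Phi(w_k,\Lambda_k)\to\infty$.
\end{proof}

Part (a) of the next lemma follows \cite{SW}, and part (b) is the usual envelope argument for a maximum depending on a parameter.

\begin{lem}\label{lem:envelope}
Let $w\in W\setminus\{0\}$ and $\lambda\in(\lambda_n,\lambda_{n+1})$.

\textup{(a)} The supremum in \eqref{eq:Phi} is positive and is attained at a single point $u=u(w,\lambda)=v+tw$. It has $t>0$, and it is the only point of $\cNP_\lambda$ in $E_n+(0,\infty)w$.

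\textup{(b)} For $z\in W$ and $\sigma\in\R$, we have, as $\eps\to0^+$,
\begin{equation}\label{eq:envelope}
\Phi(w+\eps z,\lambda+\eps\sigma)\le\Phi(w,\lambda)+\eps\Bigl(t\,\cJ_\lambda'(u)z-\frac\sigma2\|u\|^2\Bigr)+o(\eps).
\end{equation}
\end{lem}

\begin{proof}
(a) Since $q_\lambda(w)>0$, (I3) gives $\Phi(w,\lambda)>0$. As $\cJ_\lambda\le0$ on $E_n$, every maximizer has $t>0$ and hence lies in $\cNP_\lambda$. Conversely, let $u\in\cNP_\lambda$, $s>-1$, $y\in E_n$ and $\psi:=s(s/2+1)u+(1+s)y$. Expanding $q_\lambda$ and using $\cJ_\lambda'(u)\psi=0$, we find
$$
\cJ_\lambda((1+s)u+y)-\cJ_\lambda(u)=\tfrac12q_\lambda(y)+\bigl[I(u)-I((1+s)u+y)+I'(u)\psi\bigr].
$$
By (I4) and $\lambda>\lambda_n$, this is negative unless $s=0$ and $y=0$. So $u$ is the strict maximizer on $E_n+(0,\infty)u$.

(b) Write $u_\eps:=u(w+\eps z,\lambda+\eps\sigma)=v_\eps+t_\eps(w+\eps z)$. By Lemma~\ref{lem:compact}(a), $(v_\eps,t_\eps)$ stays bounded as $\eps\to0^+$. By continuity, each limit point is a maximizer in \eqref{eq:Phi} for $(w,\lambda)$, so $(v_\eps,t_\eps)\to(v,t)$ by (a). Since $\Phi(w,\lambda)\ge\cJ_\lambda(v_\eps+t_\eps w)$, we have
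$$
\Phi(w+\eps z,\lambda+\eps\sigma)-\Phi(w,\lambda)\le\cJ_\lambda(u_\eps)-\cJ_\lambda(u_\eps-\eps t_\eps z)-\frac{\eps\sigma}2\|u_\eps\|^2 ,
$$
and the mean value theorem gives \eqref{eq:envelope}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:NP}}
(i) By Lemma~\ref{lem:envelope}(a), $\cNP_\lambda=\{u(w,\lambda)\mid w\in\Sigma\}$ and $c_\lambda=\inf_\Sigma\Phi(\cdot,\lambda)$, which is the asserted formula. By Lemma~\ref{lem:compact}(b), this infimum is attained, and so it is positive. The set $Q_\lambda$ consists of the points $u=u(w,\lambda)$ for which $w$ is a minimizer.

Such a $w$ also minimizes $\Phi(\cdot,\lambda)$ on $W\setminus\{0\}$, because $\Phi(sw,\lambda)=\Phi(w,\lambda)$ for $s>0$. Thus \eqref{eq:envelope} with $\sigma=0$ and $\pm z$ shows that $\cJ_\lambda'(u)$ vanishes on $W$. It vanishes on $E_n$ as well, so $u$ is a critical point. Finally, any critical point $u\ne0$ satisfies $\cJ_\lambda(u)=\frac12I'(u)u-I(u)>0$, by (I4) with $s=-1$ and $v=0$. Hence $u\notin E_n$, and so $u\in\cNP_\lambda$.

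\medbreak
(ii) All levels $c_\lambda$ are bounded by $\Phi(\zeta_{n+1},\lambda_n)<\infty$. By parts (b) and (a) of Lemma~\ref{lem:compact}, every sequence in $\bigcup_\lambda Q_\lambda$ therefore has a bounded subsequence. Hence $g_n:=\sup M_n$ is finite and $M_n\subseteq(0,g_n]$.

Let $0<m<g_n$, and choose $u(w',\lambda')\in Q_{\lambda'}$ with $w'\in\Sigma$ and $\frac12\|u(w',\lambda')\|^2>m$. By Lemma~\ref{lem:compact}(b), the function
$$
\Psi(w,\lambda):=\Phi(w,\lambda)-m(\lambda_{n+1}-\lambda)
$$
has a minimizer $(w_*,\lambda_*)$ on $\Sigma\times[\lambda',\lambda_{n+1}]$. We check that $\lambda_*$ is not an endpoint.

First, \eqref{eq:envelope} with $z=0$ and $\sigma=1$ gives $\Psi(w',\lambda'+\eps)<\Psi(w',\lambda')=\min_\Sigma\Psi(\cdot,\lambda')$ for small $\eps>0$. So $\lambda_*\neq\lambda'$. Next, the points $u_\eps:=u(\zeta_{n+1},\lambda_{n+1}-\eps)\in E_{n+1}$ are bounded by Lemma~\ref{lem:compact}(a), and
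$$
0<\Phi(\zeta_{n+1},\lambda_{n+1}-\eps)\le\frac\eps2\|u_\eps\|^2-I(u_\eps).
$$
Thus $I(u_\eps)\to0$ as $\eps\to0^+$. Since $\dim E_{n+1}<\infty$, (I2) implies $u_\eps\to0$. Consequently, $\Psi(\zeta_{n+1},\lambda_{n+1}-\eps)\le\eps(\frac12\|u_\eps\|^2-m)<0$ for small $\eps$. As $\Psi(\cdot,\lambda_{n+1})\ge0$, we get $\lambda_*\ne\lambda_{n+1}$.

We may therefore apply \eqref{eq:envelope} at $(w_*,\lambda_*)$ with $z=0$ and $\sigma=\pm1$, and minimality yields $\frac12\|u(w_*,\lambda_*)\|^2=m$. Since $w_*$ minimizes $\Phi(\cdot,\lambda_*)$ on $\Sigma$, we also have $u(w_*,\lambda_*)\in Q_{\lambda_*}$. Hence $m\in M_n$.\qed

\end{document}
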